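\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Spaltenstein varieties and conormal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's theorem that a Spaltenstein variety of a classical group is pure dimensional, and Lagrangian in the partial resolution of the Slodowy slice, when all Jordan blocks of the nilpotent element have sizes of the same parity. The variety is cut into finitely many pieces, each a regular fiber of a map from a conormal bundle to a fixed vector space. The proof applies to every Richardson element of every complex reductive group. We also show by an example that the theorem does not extend to Jordan types without consecutive parts.
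\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaltenstein varieties}

Let $G$ be a connected complex reductive group with Lie algebra $\g$. For a parabolic subgroup $P$, write $\n_P$ for the Lie algebra of its unipotent radical. A nilpotent element $x\in\g$, with adjoint orbit $\cO_x$, determines the Spaltenstein variety
\[
X_x^P=\{gP\in G/P \mid x\in \Ad(g)\n_P\}.
\]
By work of Steinberg and Spaltenstein \cite{St74,Sp76,Sp77}, its irreducible components all have the same dimension if $P$ is a Borel subgroup or if $G=\mathrm{GL}_n$. This can fail for $G=\mathrm{SO}_8$ \cite[11.6]{Sp82}. Li found a third case in which it holds.

\begin{thrm}[{\cite[\S1.1]{Li20}}]
\label{pure}
Let $G$ be classical, and suppose that the parts of the Jordan type of $x$ are all even or all odd. Then $X_x^P$ is pure dimensional for every $P$.
\end{thrm}

\subsection{Slodowy slices}

Li's result is more precise. Let $\pi:T^*(G/P)\to\g$ be the moment map. Its image is a nilpotent orbit closure $\overline{\cO}_e$, and its fiber over $x$ is $X_x^P$. We assume throughout that this fiber is nonempty. Complete $x$ to an $\mathfrak{sl}_2$-triple $(x,y,h)$ and put
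\[
\widetilde S_{e,x}=\pi^{-1}(x+\ker\ad y).
\]
The canonical form $\omega$ of $T^*(G/P)$ restricts to a symplectic form on $\widetilde S_{e,x}$.

\begin{thrm}[{\cite[\S1.3]{Li20}}]
\label{lagr}
Under the hypotheses of Theorem~\ref{pure}, $X_x^P$ is Lagrangian in $\widetilde S_{e,x}$, of pure dimension $\frac12\dim T^*(G/P)-\frac12\dim\cO_x$.
\end{thrm}

The proof in \cite{Li20} first realizes $\widetilde S_{e,x}$ as the fixed locus of an involution of a Nakajima quiver variety, using \cite{M05,Li19}. It then constructs a $\C^*$-action commuting with the involution, which involves reflection functors. Finally it applies a criterion of Ginzburg for a central fiber to be Lagrangian, recalled in Section~\ref{quiver}.

\subsection{Richardson elements}

Our proof needs none of these three steps. It uses the Bruhat decomposition, the representation theory of $\mathfrak{sl}_2$, and the fact that a regular fiber of a map has the expected dimension.

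Let $Q$ be a parabolic subgroup with Lie algebra $\q$. An element $x\in\n_Q$ is \emph{Richardson} for $Q$ if its $Q$-orbit is open in $\n_Q$, that is, if
\begin{equation}
\label{rich}
[\q,x]=\n_Q.
\end{equation}
The parity hypothesis serves only to produce such a $Q$, which need not be related to $P$.

\begin{thrm}
\label{main}
Let $G$ be any connected complex reductive group, and let $x$ be Richardson for some parabolic subgroup $Q$. Then for every $P$ the variety $X_x^P$ is Lagrangian in $\widetilde S_{e,x}$, of pure dimension $\dim G/P-\frac12\dim\cO_x$.
\end{thrm}

Every nilpotent element of $\mathfrak{gl}_n$ is Richardson \cite[\S7.2]{CM93}, so this also contains Spaltenstein's theorem for $\mathrm{GL}_n$. It covers the even elements of the exceptional Lie algebras as well, and elements of mixed parity such as those of type $(3,2^2)$ in $\mathfrak{so}_7$.

\subsection{Earlier work}

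The two ideas that we combine are classical. The first is that the preimage of $\q^\perp$ under a moment map is the union of the conormal bundles of the $Q$-orbits. It underlies the theory of the Steinberg variety and its parabolic versions; see \cite{St76}, \cite[\S2.4]{BB85} and the survey \cite[\S2]{DR09}. The second is due to De Concini, Lusztig and Procesi \cite{DLP88}. They cut a Springer fiber by the orbits of the Jacobson--Morozov parabolic and deduce the smoothness of the pieces from the existence of an open orbit. Our observation is that, for a Spaltenstein variety and under (\ref{rich}), the first idea forces all the pieces to have the same dimension. We do not know a reference for Theorem~\ref{main}.

Among recent results, Wen and Wen \cite{WW26} prove pure dimensionality in types $B$, $C$, $D$ when $\cO_e$ is minimal among the Richardson orbits whose closure contains $x$. Boixeda Alvarez and Hoang \cite{BH26} prove it for certain affine Spaltenstein varieties.

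\subsection{Layout of the paper}

Section~\ref{pre} recalls standard facts, valid for all nilpotent elements. Section~\ref{proofs} proves Theorems~\ref{pure}--\ref{main}. Section~\ref{example}, on which these proofs do not depend, gives a counterexample to a stronger statement recorded in \cite{Li20} and corrects the related statement on $\sigma$-quiver varieties.

\section{Preliminaries on cotangent bundles}
\label{pre}

Varieties carry their reduced structure. A subvariety of a smooth symplectic variety is \emph{isotropic} if the form vanishes on its smooth locus. It is \emph{Lagrangian} if moreover each irreducible component has half the ambient dimension.

\subsection{The moment map and conormal bundles}

Fix a nondegenerate invariant symmetric form $(-,-)$ on $\g$. Every parabolic subalgebra $\q$ satisfies $\q^\perp=\n_Q$. As usual,
\[
T^*(G/P)=\{(gP,z)\mid z\in\Ad(g)\n_P\},\qquad \pi(gP,z)=z,
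\]
where the covector $(gP,z)$ takes the value $(z,a)$ on the tangent vector $a\cdot gP$, for $a\in\g$. The map $\pi$ is $G$-equivariant, and we identify $X_x^P$ with $\pi^{-1}(x)$.

Let $Y\subseteq G/P$ be a smooth irreducible locally closed subvariety. Its conormal bundle $\Lambda_Y\subseteq T^*(G/P)$ is a vector bundle of rank $\operatorname{codim}Y$ over $Y$, hence smooth of dimension $\dim G/P$. The tautological $1$-form vanishes on $\Lambda_Y$, so $\omega$ does too.

\subsection{The slice}

The following well-known fact is needed only to give the word ``Lagrangian'' its meaning. It holds at all points of $\widetilde S_{e,x}$ (see \cite[\S1.3]{Li20}). We recall the proof at the points that concern us.

\begin{lem}
\label{slice}
Near $X_x^P$, the variety $\widetilde S_{e,x}$ is a smooth symplectic subvariety of $T^*(G/P)$ of codimension $\dim\cO_x$.
\end{lem}

\begin{proof}
Put $\m=[\g,y]=(\ker\ad y)^\perp$. By $\mathfrak{sl}_2$-theory, $\g=\ker\ad x\oplus\m$. Thus $\dim\m=\dim\cO_x$, and the skew form $(x,[a,b])$, whose radical in $\g$ is $\ker\ad x$, is nondegenerate on $\m$. Now $\widetilde S_{e,x}$ is a common level set of the functions $H_a=(\pi(-),a)$, where $a$ runs over a basis of $\m$. Their Poisson brackets are $\pm H_{[a,b]}$, which equal $\pm(x,[a,b])$ on $X_x^P$. Functions with an invertible matrix of Poisson brackets have independent differentials and symplectic level sets.
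\end{proof}

\section{Conormal bundles and pure dimension}
\label{proofs}

\begin{lem}
\label{even}
Under the hypotheses of Theorem~\ref{pure}, $x$ is Richardson for some $Q$.
\end{lem}

\begin{proof}
Let $V$ be the natural representation. On an irreducible $\mathfrak{sl}_2$-summand of dimension $k$, which is a Jordan block of $x$, the eigenvalues of $h$ are $k-1,k-3,\dots,1-k$. So all eigenvalues of $h$ on $V$ have the same parity, and those of $\ad h$ on $\g\subseteq\mathfrak{gl}(V)$ are even. Let $\g_i$ be the eigenspaces. The parabolic subalgebra $\q=\bigoplus_{i\ge0}\g_i$ then has $\n_Q=\bigoplus_{i\ge2}\g_i$. As $x\in\g_2$ and $[x,\g_i]=\g_{i+2}$ for $i\ge0$, we get (\ref{rich}).
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}
\label{piece}
Let $x$ be Richardson for $Q$, and let $Y$ be a $Q$-orbit in $G/P$. If $X_x^P\cap Y$ is nonempty, then it is smooth, isotropic in $T^*(G/P)$, and of pure dimension $\dim G/P-\dim\n_Q$.
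\end{prop}

\begin{proof}
The tangent space of $Y$ at $gP$ is $\q\cdot gP$. So a covector $(gP,z)$ with $gP\in Y$ is conormal to $Y$ exactly when $z\in\q^\perp=\n_Q$. Since $x\in\n_Q$, it follows that $\pi$ restricts to a $Q$-equivariant map
\[
f:\Lambda_Y\longrightarrow\n_Q\qquad\text{with}\qquad f^{-1}(x)=X_x^P\cap Y.
\]
At any point $\xi$ of this fiber, equivariance gives $df(\q\cdot\xi)=[\q,x]=\n_Q$. Thus $x$ is a regular value of $f$, and the fiber is smooth of pure dimension $\dim\Lambda_Y-\dim\n_Q$. It is isotropic because it lies in $\Lambda_Y$.
\end{proof}

\subsection{The proof of Theorems~\ref{pure}, \ref{lagr} and \ref{main}}

Let $x$ be Richardson for $Q$, and put $d=\dim G/P-\dim\n_Q$. By the Bruhat decomposition, $Q$ has finitely many orbits on $G/P$. By Proposition~\ref{piece}, $X_x^P$ is therefore a finite union of smooth irreducible locally closed isotropic subvarieties, all of dimension $d$. Their closures are the irreducible components of $X_x^P$. Hence $X_x^P$ has pure dimension $d$. The form $\omega$ vanishes on a dense open subset of each component, and so on the whole smooth locus.

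It remains to identify $d$. We have $\ker\ad x=[\g,x]^\perp\subseteq[\q,x]^\perp=\q$. So (\ref{rich}) gives $\dim\ker\ad x=\dim\q-\dim\n_Q$, and
\[
\dim\cO_x=\dim\g-\dim\q+\dim\n_Q=2\dim\n_Q.
\]
Thus $2d=\dim T^*(G/P)-\dim\cO_x$, which by Lemma~\ref{slice} is the dimension of $\widetilde S_{e,x}$ along $X_x^P$. This proves Theorem~\ref{main}.

Theorems~\ref{pure} and~\ref{lagr} follow by Lemma~\ref{even}. They also hold for the disconnected group $\mathrm O_n$, since each of its flag varieties is a disjoint union of at most two flag varieties of $\mathrm{SO}_n$ of the same dimension. \qed

\section{Jordan types without consecutive parts}
\label{example}

An update to \cite{Li20} (\S1.7(1) of the arXiv version) states that $X_x^P$ is pure dimensional whenever $G$ is classical and the Jordan type $1^{\bw_1}2^{\bw_2}\cdots$ of $x$ satisfies $\bw_i\bw_{i+1}=0$ for all $i$. This statement is quoted in \cite{WW26}. We show that it is false.

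\subsection{An example in $\mathfrak{so}_{11}$}
\label{so11}

Let $V=A\oplus U$ be an orthogonal sum of nondegenerate quadratic spaces, with bilinear form $B$. Here $\dim U=3$, and $A$ has a basis $a_1,\dots,a_4,b_1,\dots,b_4$ with
\[
B(a_i,a_j)=B(b_i,b_j)=0,\qquad B(a_i,b_j)=(-1)^i\delta_{i+j,5}.
\]
Set $xa_i=a_{i-1}$, $xb_i=b_{i-1}$ and $xU=0$, where $a_0=b_0=0$. Then $x\in\mathfrak{so}(V)$ has Jordan type $1^34^2$. Let $G/P$ be the variety of isotropic flags $F_1\subset F_3\subset F_5$ with $\dim F_i=i$. The subvariety $X_x^P$ is given by
\[
xF_1=0,\qquad xF_3\subseteq F_1,\qquad xF_5\subseteq F_3,\qquad xF_5^\perp\subseteq F_5.
\]
Put $K_1=\langle a_1,b_1\rangle$ and $K_2=\langle a_1,b_1,a_2,b_2\rangle$. These spaces are isotropic, and $\ker x^i=K_i\oplus U$ for $i=1,2$.

Consider first the open subset of $X_x^P$ where $F_1\not\subseteq K_1$. There $F_1=\langle k+u\rangle$ with $k\in K_1$ and $u\in U$ nonzero and isotropic. Such lines form a variety of dimension $3$. Since $xV\subseteq A$ meets $F_1$ trivially, $F_3\subseteq K_1\oplus U$. An isotropic subspace of $U$ has dimension at most one, so $F_3=K_1\oplus\langle u\rangle$. Next $xF_5\subseteq F_3\cap A=K_1$, so $F_5\subseteq K_2\oplus U$, and in the same way $F_5=K_2\oplus\langle u\rangle$. Conversely, this flag lies in $X_x^P$, because $xF_3=0$ and $xF_5^\perp=K_1$. So this open subset is nonempty of dimension $3$.

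Now for $[s:t]\in\mathbb P^1$ take
\[
F_1=\langle sa_1+tb_1\rangle,\qquad F_3=K_1\oplus\langle sa_2+tb_2\rangle.
\]
Then $xF_1=0$ and $xF_3=F_1$. Also $F_3^\perp=K_2\oplus\langle sa_3+tb_3\rangle\oplus U$, so $xF_3^\perp=F_3$. Hence every isotropic $F_5\supset F_3$ gives a point of $X_x^P$. These $F_5$ correspond to the isotropic planes in the $5$-dimensional space $F_3^\perp/F_3$, which form a variety of dimension $3$. Letting $[s:t]$ vary, we obtain a subvariety of $X_x^P$ of dimension $4$.

Therefore $X_x^P$ is not pure dimensional.

\subsection{$\sigma$-quiver varieties}
\label{quiver}

The statement just disproved is the type $A$ consequence of the theorem in \cite[\S1.4]{Li20}, which assumes that $\bw_i\bw_j=0$ for adjacent vertices $i,j$ of a Dynkin graph. The proof given there uses a stronger condition on the vertex set $I$:
\begin{equation}
\label{colour}
I=I^0\sqcup I^1,\quad\text{each edge joins $I^0$ to $I^1$},\quad \bw_i=0\ \text{ for } i\in I^0.
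\end{equation}
Section~\ref{so11} shows that the weaker assumption does not suffice. In type $A$, condition (\ref{colour}) is exactly the parity hypothesis, so Theorems~\ref{pure} and~\ref{lagr} are unaffected.

For completeness we give a short derivation of the corrected statement. Unlike Section~\ref{proofs}, it follows Li's strategy and uses Ginzburg's criterion (\cite[proof of Proposition 5.4.7]{G09}; see \cite[\S1.2]{Li20}). The criterion concerns a proper $\C^*$-equivariant map from a smooth symplectic variety to an affine variety. If the action contracts the target to a point and has weight one on the symplectic form, then the fiber over that point is Lagrangian. We obtain the action by halving one of weight two, a device that also appears in \cite{Z22}. The notation is that of \cite[\S2]{Li20}, with $\zeta$ generic and $\zeta_\C=0$ as in \cite[\S3]{Li20}.

\begin{prop}
If (\ref{colour}) holds, then the fiber over $[0]$ of the map $\pi_\sigma:\mathfrak S_\zeta(\bv,\bw)\to\mathfrak S_1(\bv,\bw)$ is Lagrangian.
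\end{prop}

\begin{proof}
Let $s\in\C^*$ act on the representation space $\mathbf M(\bv,\bw)$ by scalar multiplication. The induced action on quiver varieties has weight two on the symplectic form and contracts the affine quiver variety to $[0]$. It commutes with $\sigma=aS_\omega\tau$. Indeed, $a$ and $\tau$ come from linear maps, and the conditions (R1)--(R4) defining a reflection functor are preserved when both points are multiplied by $s$. So $\C^*$ acts on the source and target of $\pi_\sigma$.

By (\ref{colour}), $s=-1$ acts on $\mathbf M(\bv,\bw)$ as the element of $\prod_i\mathrm{GL}(V_i)$ that equals $-1$ on $I^1$ and $1$ on $I^0$. It therefore acts trivially on the quotients. The action thus factors through $t=s^2$, for which the form has weight one, and the criterion applies.
\end{proof}

We do not revisit the separate result of \cite[\S3]{Li20} on diagram automorphisms of signature $-1$.

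\end{document}
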